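# Model checking successor-invariant first-order logic on nowhere dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A first-order sentence is successor-invariant if it may refer to a successor relation on the elements of a structure, but its truth does not depend on which successor relation is supplied. Model checking such sentences is known to be fixed-parameter tractable on classes of bounded expansion, and the case of nowhere dense classes was left open. We settle it: every successor-invariant sentence can be decided in almost linear time on every nowhere dense class. Specifically, we construct a successor relation that preserves two consequences of nowhere denseness, and we prove that these two suffice for efficient quantifier elimination.

## 1. Introduction

**Successor-invariant formulas.** A *successor relation* on a finite set $V$ is a relation $\{(v_1,v_2),\ldots,(v_{n-1},v_n)\}$, where $v_1,\ldots,v_n$ is an enumeration of $V$. A first-order sentence $\varphi$ over a relational signature $\sigma\cup\{S\}$ is *successor-invariant* if, for every finite $\sigma$-structure $\mathbb A$, its truth value in $(\mathbb A,S)$ is the same for all successor relations $S$. It then makes sense to ask whether $\varphi$ holds in $\mathbb A$. This is the *model checking problem*, which we parameterize by $\varphi$.

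Such sentences model database queries that step through the records in storage order, but whose answers do not depend on that order. Rossman [22] proved that they are strictly more expressive than plain first-order sentences. The question is whether this extra power makes model checking harder on sparse inputs. Sparsity is measured on the *Gaifman graph* of $\mathbb A$, in which two distinct elements are adjacent if they occur together in a tuple of some relation.

**Sparse graph classes.** A *depth-$r$ minor* of a graph is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$. A class $\mathscr C$ has *bounded expansion* if for each $r$ the depth-$r$ minors of its members have bounded average degree. It is *nowhere dense* if for each $r$ some complete graph is not a depth-$r$ minor of any member, and *effectively* so if the size of this graph is computable from $r$. The second notion is strictly more general than the first; see [19].

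For plain first-order logic, Dvořák, Král' and Thomas [5] gave a linear-time model checking algorithm on classes of bounded expansion. Grohe, Kreutzer and Siebertz [14] gave an almost linear one on nowhere dense classes; see [15] for a simplified proof. Tractability has recently been extended to monadically dependent classes [2], which may be dense. Among classes closed under subgraphs, nowhere denseness is the limit. On any other such class, already the first-order expressible problem Distance-$r$ Independent Set is W[1]-hard for some $r$ [21].

**Adding a successor.** To evaluate an invariant sentence we may pick any successor relation $S$. We then have to work with the graph $G+S$, obtained from the Gaifman graph $G$ by joining consecutive elements. So the task is to pick $S$ without destroying sparsity. Tractability was obtained along these lines for planar graphs [11], for classes excluding a minor [10], and for classes excluding a topological minor [9, 18]. Van den Heuvel et al. [16] then proved it for classes of bounded expansion; see also [8]. The nowhere dense case was left open there and, to our knowledge, has remained open.

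The argument of [16] uses coloring numbers. Given a linear order on $V(G)$, let $\mathrm{WReach}_r(v)$ be the set of vertices $u$ such that some $v$–$u$ path of length at most $r$ has $u$ as its smallest vertex. The *weak coloring number* $\mathrm{wcol}_r(G)$ is the minimum over all orders of $\max_v|\mathrm{WReach}_r(v)|$.

It is shown in [16] that one can add a spanning tree of bounded degree, from which a successor relation is derived, while increasing these numbers only polynomially. On a nowhere dense class, this gives weak coloring numbers $O(n^\varepsilon)$ for the enlarged graph. That bound says nothing about small subgraphs, so it does not imply nowhere denseness, and the algorithms of [2, 14] cannot be invoked.

**Contribution: model checking.** Our main result is the following.

**Theorem 1.** *Let $\mathscr C$ be a nowhere dense class, let $\varphi$ be a successor-invariant first-order sentence, and let $\varepsilon>0$. Given an $n$-element structure whose Gaifman graph belongs to $\mathscr C$, one can decide in time $O(n^{1+\varepsilon})$ whether $\varphi$ holds in it.*

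If $\mathscr C$ is effectively nowhere dense, the proof gives one algorithm that takes $\varphi$ and $\varepsilon$ as part of the input. By the lower bound quoted above, Theorem 1 extends to no further class closed under subgraphs, unless FPT = W[1].

**Contribution: tame graphs.** We do not prove that $G+S$ can be made nowhere dense. Instead we identify a weaker property, which we can both achieve and exploit. For a set $X$ of vertices of a graph $H$, an *$r$-connector* of $X$ is a connected subgraph of $H-X$ of radius at most $r$ that contains a neighbor of every vertex of $X$.

**Definition.** Let $t\colon\mathbb N\to\mathbb N_{>0}$. A graph $H$ is *$(t,\rho,\lambda)$-tame* if

- **(T1)** $\mathrm{wcol}_\rho(H)\le\lambda$; and
- **(T2)** for every $r\le\rho$, every set of $t(r)$ vertices has at most $\lambda$ pairwise disjoint $r$-connectors.

We will have $\lambda=O(n^\delta)$, so a tame graph may contain large cliques. The point is that $t$ does not grow with $n$. Theorem 1 follows from the next two results.

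**Theorem 2.** *For every nowhere dense class $\mathscr C$ there is a function $t$ with the following property. For all $\rho\in\mathbb N$ and $\delta>0$, given an $n$-vertex graph $G\in\mathscr C$, one can compute in time $O(n^{1+\delta})$ a successor relation $S$ on $V(G)$ such that $G+S$ is $(t,\rho,O(n^\delta))$-tame.*

**Theorem 3.** *For every function $t$ and first-order formula $\varphi(\bar x)$ there are constants $\rho,e\geq 1$ and a quantifier-free formula $\psi(\bar x)$, using additional relation symbols and unary function symbols, with the following property. Given an $n$-element structure whose Gaifman graph is $(t,\rho,\lambda)$-tame, where $\lambda\ge2$, one can compute in time $O(\lambda^e n\log n)$ an expansion of it in which $\varphi$ and $\psi$ are equivalent.*

Theorem 3 also covers plain first-order logic on nowhere dense classes and on classes of low degree [13]. Condition (T2) cannot be dropped from it, as the following variant of a lower bound of Dreier, Mock and Rossmanith [3] shows.

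**Theorem 4.** *First-order model checking is AW[$*$]-hard on a class of colored graphs in which every $n$-vertex member $G$ satisfies $\mathrm{wcol}_r(G)\le2\lceil\log_2 n\rceil+1$ for all $r$.*

One step in each of the proofs of Theorems 2 and 3 resembles the kernel of Pilipczuk and Siebertz [21] for Distance-$r$ Independent Set. They group vertices by their projection profiles on a small set, and note that there are few groups. They then show that one member of a group can be exchanged for another, so that the surplus of a large group is irrelevant.

For Theorem 2, we group by projection profiles as they do. We take the tree of [16], but we join subtrees in the order of their profiles. Apart from a few edges at each vertex, a new edge then joins two exchangeable vertices, so paths can be rerouted to avoid it. For Theorem 3, we group the possible witnesses of a quantifier by the vertices to which they are attached. The other variables can block only a few members of a group, so all but a few members are irrelevant.

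The framework of quantifier elimination with unary functions follows [5, 17]. Related treatments of negated atoms appear in [4, 17], and orientations are used to decompose patterns in [6].

**Organization.** Section 2 collects the tools and shows that tameness is robust. Theorem 2 is proved in Section 3, Theorems 3 and 1 in Section 4, and Theorem 4 in Section 5.

## 2. Preliminaries

**Algorithmic aspects.** We work on a word RAM and assume $n\geq 2$. Relations of arity $0$ are allowed. Each relation is stored as a sorted table for every ordering of its columns, so the tuples with prescribed entries can be listed with logarithmic overhead.

A *degeneracy order* of $G$ is an order in which every vertex has fewer than $\mathrm{wcol}_1(G)$ earlier neighbors. One can be computed in linear time. The entries of a tuple form a clique in the Gaifman graph $G$, so a relation of arity $k$ has at most $n\cdot\mathrm{wcol}_1(G)^k$ tuples.

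**Lemma 5** ([14]). *Let $\mathscr C$ be nowhere dense, $r\in\mathbb N$ and $\delta>0$. Given an $n$-vertex graph $G\in\mathscr C$, one can compute in time $O(n^{1+\delta})$ an order of $V(G)$ with $\max_v|\mathrm{WReach}_r(v)|=O(n^\delta)$.*

**Projection profiles.** Let $A\subseteq V(G)$ and $v\notin A$. For $a\in A$, consider the $v$–$a$ paths that meet $A$ only in $a$. The *$r$-projection profile* of $v$ on $A$ maps $a$ to the least length of such a path, or to $\infty$ if there is none of length at most $r$. We need only the following weak form of a result of Eickmeyer et al., who prove it with exponent $1+\varepsilon$.

**Lemma 6** ([7]). *Let $\mathscr C$ be nowhere dense and $r\in\mathbb N$. For $G\in\mathscr C$ and nonempty $A\subseteq V(G)$, the vertices outside $A$ have $O(|A|^2)$ distinct $r$-projection profiles on $A$.*

**Routings.** Let $H^+$ be the graph $H$ with a new vertex $\bot$ adjacent to all others. A *routing* of a graph $J$ in a graph $H$, where $V(J)\subseteq V(H)$, assigns to every edge $uv$ of $J$ a $u$–$v$ path in $H$. Its *length* is the maximum length of these paths. Its *congestion* is the maximum number of these paths that have one given vertex as an internal vertex. We may specify walks instead of paths, since shortening a walk increases neither quantity.

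**Lemma 7.** *Let $H$ be $(t,(\rho+1)\ell,\lambda)$-tame, and let $J$ have a routing in $H^+$ of length at most $\ell$ and congestion at most $m$. Then $J$ is $(t',\rho,\lambda')$-tame, where*
$$t'(r)=t((r+1)\ell)+1\qquad\text{and}\qquad\lambda'=O(\lambda(m+1)).$$
*The hidden constant depends only on $t$, $\rho$ and $\ell$.*

*Proof.* The graph $H^+$ is $(t+1,(\rho+1)\ell,\lambda+1)$-tame. For (T1), put $\bot$ first in the order. For (T2), note that a set of $t(r)+1$ vertices contains $t(r)$ vertices of $H$, and at most one of its disjoint connectors contains $\bot$.

Fix an order witnessing (T1) for $H^+$. For $v\in V(J)$, let $\kappa(v)$ be the smallest among $v$ and the internal vertices of the paths assigned to edges incident with $v$. Every vertex has at most $2m+1$ preimages under $\kappa$. Order $V(J)$ by $\kappa$, breaking ties arbitrarily.

Suppose that $u$ is the smallest vertex of a $v$–$u$ path in $J$ of length at most $\rho$. Replace each edge by its assigned path. If $\kappa(u)\neq u$, continue from $u$ to $\kappa(u)$ along an assigned path. This gives a walk in $H^+$ of length at most $(\rho+1)\ell$ whose smallest vertex is $\kappa(u)$. So for fixed $v$ there are at most $\lambda+1$ choices of $\kappa(u)$, and $\mathrm{wcol}_\rho(J)\le(2m+1)(\lambda+1)$.

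Now let $r\le\rho$ and $|X|=t'(r)$, and suppose that $X$ has $M$ disjoint $r$-connectors in $J$. For each connector $B$ and each $x\in X$, choose a path of length at most $r+1$ from the center of $B$ through $B$ to $x$. Replace its edges by their assigned paths and omit the last step. Let $B'$ be the union of these $|X|$ walks. It is connected, has radius at most $(r+1)\ell$ and at most $|X|(r+1)\ell$ vertices, and contains a neighbor of each $x\in X$.

Different connectors use different edges of $J$. Hence every vertex lies in at most $m+1$ of the graphs $B'$, and at most $|X|m$ of these graphs meet $X$. Among the others we can greedily select at least
$$\frac{M-|X|m}{|X|(r+1)\ell(m+1)}$$
pairwise disjoint ones. By (T2) for $H^+$ this number is at most $\lambda+1$, which bounds $M$ as required. $\square$

## 3. Tame successor relations in nowhere dense classes

This section proves the first of our two ingredients.

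**Theorem 2** (restated). *For every nowhere dense class $\mathscr C$ there is a function $t$ with the following property. For all $\rho\in\mathbb N$ and $\delta>0$, given an $n$-vertex graph $G\in\mathscr C$, one can compute in time $O(n^{1+\delta})$ a successor relation $S$ on $V(G)$ such that $G+S$ is $(t,\rho,O(n^\delta))$-tame.*

*Proof.* The class $\{G^+:G\in\mathscr C\}$ is nowhere dense. Choose $t_0$ so that none of its members has $K_{t_0(r)}$ as a depth-$(r+1)$ minor.

Put $\Gamma=G^+$ and $R=6\rho+9$. Order $V(G)$ by Lemma 5 with radius $2R$ and an exponent $\delta'>0$ to be fixed at the end, and put $\bot$ first. Let
$$c=\max_v|\mathrm{WReach}_{2R}(v)|=O(n^{\delta'}).$$
Weak reachability refers to $\Gamma$ unless stated otherwise.

For a vertex $u$, let $D_u$ be the vertex set of the component of $\Gamma[\{v:v\ge u\}]$ that contains $u$. In particular, $D_\bot=V(\Gamma)$. The *branches* of $u$ are the vertex sets of the components of $\Gamma[D_u\setminus\{u\}]$. Every branch $C$ of $u$ equals $D_w$ for $w=\min C$, and $u$ is the largest neighbor of $C$ outside $C$.

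For each branch $C$ of $u$ we define three objects.

- The *port* $p(C)$ is an arbitrarily chosen neighbor of $u$ in $C$.
- The *zone* $Z(C)$ is the set of vertices at distance at most $R$ from $p(C)$ in $\Gamma[C]$.
- The *profile* $\pi_C$ maps each vertex $a\le u$ to the least length of a $p(C)$–$a$ path whose other vertices lie in $C$. The value is $\infty$ if there is no such path of length at most $R$.

**Claim 1.** *Every vertex lies in at most $c$ zones. The branches of any one vertex have $O(c^2)$ distinct profiles.*

*Proof.* If $h\in Z(C)$ and $C$ is a branch of $u$, then $u\in\mathrm{WReach}_{R+1}(h)$. Since $u$ and $h$ determine $C$, the first statement follows.

For the second, let $A=\mathrm{WReach}_{R+1}(u)$. This set is disjoint from every branch $C$ of $u$. If $\pi_C(a)\le R$, then $a\in A$: either $a=u$, or we can prepend $u$ to the witnessing path. So a path of length at most $R$ from $p(C)$ can leave $C$ only by entering $A$. Therefore $\pi_C$ is the $R$-projection profile of $p(C)$ on $A$, extended by $\infty$, and Lemma 6 applies. $\lrcorner$

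For each vertex $u$ that has branches, list them as $C_1,\ldots,C_k$ so that branches with equal profiles are consecutive. Create the edges
$$u\,p(C_1),\quad p(C_1)p(C_2),\quad\ldots,\quad p(C_{k-1})p(C_k),$$
and call $u$ their *owner*. Let $T$ be the graph of all these edges. By induction on $|D_u|$, the edges owned by vertices of $D_u$ form a spanning tree of $D_u$. So $T$ is a tree on $V(\Gamma)$. By Claim 1 a vertex is the port of at most $c$ branches, so $T$ has maximum degree at most $2c+1$.

Call $p(C_i)p(C_{i+1})$ a *twin edge* if $\pi_{C_i}=\pi_{C_{i+1}}$. Let $H$ be $\Gamma$ together with all twin edges. We first show that $H$ is tame.

**Claim 2.** $\mathrm{wcol}_R(H)\le((2R+2)c)^R$.

*Proof.* Keep the order, and let $w_r$ be the maximum size of a weak $r$-reachability set in $H$. Then $w_0=1$, and it suffices to prove $w_r\le c+(2r+1)c\,w_{r-1}$ for $1\le r\le R$.

Fix $v$, and let $P$ be a path in $H$ of length at most $r$ from $v$ to its smallest vertex $w$. Replace each twin edge of $P$ by the two edges through its owner. This gives a walk $P'$ in $\Gamma$ of length at most $2r$. If $w$ is the smallest vertex of $P'$, then $w\in\mathrm{WReach}_{2r}(v)$, which leaves at most $c$ possibilities.

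Otherwise the smallest vertex of $P'$ is an owner $u<w$. Then $u\in\mathrm{WReach}_{2r}(v)$, and $P$ lies in $D_u\setminus\{u\}$. An edge of $P$ that belongs to $\Gamma$, or has an owner larger than $u$, stays within one branch of $u$. So $P$ changes branches only along twin edges owned by $u$, and these join consecutive branches.

The last such edge of $P$ therefore ends at a port $q$ for which there are at most $2r+1$ possibilities, given $v$ and $u$. The rest of $P$ shows that $w$ is weakly $(r-1)$-reachable from $q$ in $H$. $\lrcorner$

**Claim 3.** *Let $r<R$, and let $X$ be a set of $k=t_0(r)$ vertices. Then $X$ has fewer than $2kc+k^2(r+1)(c+1)$ pairwise disjoint $r$-connectors in $H$.*

*Proof.* Suppose that there are this many. For each connector $B$ and each $x\in X$, fix a path $P_{B,x}$ of length at most $r+1$ from the center of $B$ through $B$ to $x$.

Call a twin edge $p(C)p(C')$ *bad* if $Z(C)\cup Z(C')$ meets $X$. By Claim 1 there are at most $2kc$ bad edges. Paths of different connectors share no edge, so we can discard at most $2kc$ connectors and assume that no path $P_{B,x}$ uses a bad edge.

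For a remaining connector $B$, let $B^*$ be the union of $V(B)$ and all zones $Z(C)$ with $p(C)\in V(B)$ and $Z(C)\cap X=\emptyset$. Then $B^*$ is disjoint from $X$. By Claim 1, every vertex lies in $B^*$ for at most $c+1$ connectors $B$.

We remove the twin edges from $P_{B,x}$ one at a time, starting with the last. Throughout, we keep a walk of length at most $r+1$ from the center of $B$ to $x$, all of whose vertices but the last lie in $B^*$.

Let the last remaining twin edge lead from $p(C)$ to $p(C')$. It is an edge of the original path, so $p(C)\in V(B)$ and the edge is not bad. The rest of the walk lies in $\Gamma$, and it must leave $C'$ because $x\notin Z(C')$. Let $a$ be its first vertex outside $C'$, reached $j$ steps after $p(C')$. Then
$$\pi_C(a)=\pi_{C'}(a)\le j.$$
So there is a path in $\Gamma$ of length at most $j$ from $p(C)$ to $a$ whose other vertices lie in $Z(C)\subseteq B^*$. Substitute it for the part of the walk between $p(C)$ and $a$. This removes the twin edge and preserves the invariant.

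In the end we have $k$ walks in $\Gamma$, one for each $x\in X$. After omitting their last steps, their union is an $r$-connector $B'$ of $X$ in $\Gamma$. It is contained in $B^*$ and has at most $k(r+1)$ vertices. Thus each $B'$ intersects at most $k(r+1)(c+1)$ of these graphs, itself included, and we can greedily select $k$ disjoint ones. Adding a different vertex of $X$ to each of them gives $K_k$ as a depth-$(r+1)$ minor of $\Gamma$. This contradicts the choice of $t_0$. $\lrcorner$

Hence $H$ is $(t_0,6\rho+8,c^{O(1)})$-tame. Every edge of $T$ that is missing from $H$ joins consecutive branches with different profiles. Route it through its owner. By Claim 1, this gives a routing of $\Gamma+T$ in $H$ of length at most $2$ and congestion $O(c^2)$. By Lemma 7, the graph $\Gamma+T$ is $(t_1,3\rho+3,c^{O(1)})$-tame, where $t_1(r)=t_0(2r+2)+1$.

To obtain $S$ we use the classical ordering of the cube of a tree [23]. Traverse $T$ depth-first from $\bot$. List each vertex of even depth when it is first entered, and each vertex of odd depth when it is finally left. Consecutive vertices of the list are at distance at most $3$ in $T$. Delete the first entry $\bot$, and let $S$ be the successor relation of the remaining list.

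Routing the new edges along $T$ gives a routing of $G+S$ in $\Gamma+T$ of length at most $3$ and congestion $O(c^3)$. By Lemma 7, the graph $G+S$ is $(t,\rho,c^{O(1)})$-tame, where
$$t(r)=t_1(3r+3)+1=t_0(6r+8)+2.$$
This function depends only on $\mathscr C$, and the exponent of $c$ depends only on $\rho$.

It remains to bound the running time. The branches and ports are found with a union-find structure, by processing the vertices in decreasing order. The profile of a branch of $u$ is found by a breadth-first search of depth $R$ from its port that continues only through vertices larger than $u$. By Claim 1, all these searches take time $O(c|E(\Gamma)|)=O(c^2n)$. Sorting the profiles takes time $c^{O(1)}n\log n$. A sufficiently small $\delta'$ now gives both bounds of the theorem. $\square$

## 4. Quantifier elimination

We turn to the second ingredient.

**Theorem 3** (restated). *For every function $t$ and first-order formula $\varphi(\bar x)$ there are constants $\rho,e\geq 1$ and a quantifier-free formula $\psi(\bar x)$, using additional relation symbols and unary function symbols, with the following property. Given an $n$-element structure whose Gaifman graph is $(t,\rho,\lambda)$-tame, where $\lambda\ge2$, one can compute in time $O(\lambda^e n\log n)$ an expansion of it in which $\varphi$ and $\psi$ are equivalent.*

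Fix $t$ and $\varphi$. A number is *constant* if it is bounded in terms of $t$ and $\varphi$, and *small* if it is bounded by a constant power of $\lambda$. Every computation below takes time $n\log n$ times a small number.

The algorithm repeatedly adds relations to the structure. Whenever it adds a function, it also adds the graph of that function as a relation. We treat equality as a relation $\mathrm{Eq}$ of the structure.

Each time we form a new graph, we give a routing of it in $J^+$, of length at most $4$ and small congestion, where $J$ is a graph formed earlier. By Lemma 7 the new graph is $(t^*,\rho^*,\lambda^*)$-tame. Here $\lambda^*$ is small, and $t^*$ is obtained from $t$ by iterating the substitution $t(r)\mapsto t(4r+4)+1$. We then simply call the graph *tame*.

The sequence of steps, and all formulas we write, will depend only on $\varphi$ and these functions $t^*$. They do not depend on $\rho$, $\lambda$ or the input. So we may choose $\rho$ afterwards, large enough that $\rho^*\ge1$ for every graph formed. In particular, in a degeneracy order of a tame graph, every vertex has a small number of earlier neighbors.

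**Splitting the edges.** We first divide a tame graph into a constant number of functions and a graph of small degree. The counting argument is similar to the one used for defective colorings in [20].

**Lemma 8.** *Let $J$ be tame. One can compute a constant number of functions $f_1,\ldots,f_s\colon V(J)\to V(J)$ and a reflexive symmetric relation $W$ of small maximum degree such that:*

1. *vertices $u,v$ are equal or adjacent in $J$ if and only if $W(u,v)$ holds, or $f_i(u)=v$ or $f_i(v)=u$ for some $i$; and*
2. *the arcs $(v,f_i(v))$ with $f_i(v)\ne v$ form an acyclic digraph.*

*Proof.* Let $J$ be $(t^*,\rho^*,\lambda^*)$-tame, and put $s=t^*(0)$. Let $N^-(v)$ be the set of earlier neighbors of $v$ in a degeneracy order of $J$. Let $J'$ be the graph on $V(J)$ formed by placing a clique on each set $N^-(v)$. Routing the edges of this clique through $v$ shows that $J'$ is tame. Take a degeneracy order $\prec$ of $J'$, in which every vertex has at most $d$ earlier neighbors, with $d$ small.

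Let $f_1(v),\ldots,f_s(v)$ be the first $s$ elements of $N^-(v)$ under $\prec$, and put $f_i(v)=v$ when $i>|N^-(v)|$. Let $W$ consist of the diagonal and of all edges of $J$ not represented by these functions. Properties 1 and 2 are immediate.

To bound the degree of $u$ in $W$, it suffices to count the vertices $v$ with $u\in N^-(v)\setminus\{f_1(v),\ldots,f_s(v)\}$. For such a vertex $v$, the set $X=\{f_1(v),\ldots,f_s(v)\}$ consists of $s$ neighbors of $u$ in $J'$ that precede $u$ under $\prec$. There are at most $d^s$ such sets. Moreover, $v$ is a $0$-connector of $X$ in $J$, so by (T2) each set arises from at most $\lambda^*$ vertices $v$. Since $s$ is constant, $d^s\lambda^*$ is small. $\square$

**Clauses.** A *link* is a relation of the structure whose columns are divided into two groups, written $L(\bar a;\bar b)$, such that each value of either group occurs with only a small number of values of the other. The groups may be empty. For example, $\mathrm{Eq}$ and $W$ are links. For any relation $Q$, so is
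$$Q^{=}=\{(\bar v;\bar v):\bar v\in Q\}.$$

Consider a formula $\exists\bar y\,\theta(\bar x,\bar y)$, where $\theta$ is a conjunction of relational atoms and negated link atoms, all of whose arguments are variables. Two distinct variables are *adjacent* if they occur together in a positive atom of $\theta$. A tuple of variables is *guarded* if its distinct members are pairwise adjacent. The formula is a *clause* if, in every conjunct $\neg L(\bar a;\bar b)$, each of the two tuples $\bar a$ and $\bar b$ is guarded.

**Lemma 9.** *Suppose that the Gaifman graph is tame and $\chi$ is quantifier-free. One can expand the structure, without changing its Gaifman graph, so that $\exists y\,\chi$ is equivalent to a disjunction of clauses.*

*Proof.* Put $\chi$ in disjunctive normal form. Remove function symbols by introducing existentially quantified variables for their values. This is valid also in negated atoms, because the functions are total. It remains to rewrite the negated atoms.

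Apply Lemma 8 to the Gaifman graph. Let $F_i$ be the graph of $f_i$, and let $A(u,v)$ say that $u,v$ are equal or adjacent. For every relation $Q$ of the structure,
$$\neg Q(\bar z)\iff\Big(\bigwedge_{i<j}A(z_i,z_j)\wedge\neg Q^{=}(\bar z;\bar z)\Big)\vee\bigvee_{i<j}\neg A(z_i,z_j).$$
In the first disjunct $\bar z$ is guarded. In the others, replace $\neg A(a,b)$ by the equivalent formula
$$\neg W(a;b)\wedge\bigwedge_{i\le s}\exists u\,\exists u'\,\big(F_i(a,u)\wedge F_i(b,u')\wedge\neg\mathrm{Eq}(u;b)\wedge\neg\mathrm{Eq}(u';a)\big).$$
Here every group consists of one variable and is therefore guarded. Distributing conjunctions over disjunctions, and moving the quantifiers to the front, gives a disjunction of clauses. $\square$

**Irrelevant witnesses.** The next lemma is the core of the argument.

**Lemma 10.** *Suppose that the Gaifman graph is tame. For every clause, one can expand the structure, keeping its Gaifman graph tame, so that the clause is equivalent to a quantifier-free formula.*

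*Proof.* We use induction on the number of quantified variables. If there are none, there is nothing to prove. Otherwise apply Lemma 8 to the Gaifman graph, and let
$$P_i=\{(v,f_i(v)):f_i(v)\ne v\}.$$
In any satisfying assignment, adjacent variables $a,b$ receive equal or adjacent values. So one of the atoms $W(a,b)$, $P_i(a,b)$, $P_i(b,a)$ holds.

Split the clause into a disjunction of clauses by adding one such atom, called a *label*, for every adjacent pair. View a label $P_i(a,b)$ as an arc from $a$ to $b$. A clause whose arcs contain a directed cycle is unsatisfiable by Lemma 8, and we drop it. We process the remaining clauses one after another. Let $\exists\bar y\,\theta$ be one of them, and let $J$ be the current Gaifman graph.

Suppose first that there is a label $P_i(x,y)$ with $x$ free and $y$ quantified. Regard $y$ as a free variable, apply the induction hypothesis, and substitute $f_i(x)$ for $y$ in the result. This gives the required formula.

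Otherwise, by acyclicity, some quantified variable $y$ has no incoming arc. Let $\bar z$ list the variables adjacent to $y$. For every $z$ in $\bar z$, the label of the pair $y,z$ is a $W$-atom or has the form $P_i(y,z)$. Write
$$\theta=\theta_0(y,\bar z)\wedge\bigwedge_{j=1}^p\neg L_j(\bar a_j;\bar b_j)\wedge\theta_1.$$
Here $\theta_1$ collects the conjuncts without $y$, and $\theta_0$ collects the conjuncts that contain $y$ and use only $y$ and $\bar z$. All positive atoms containing $y$ belong to $\theta_0$, so the other conjuncts are indeed negated links.

After exchanging the two groups if necessary, we may assume that $y$ occurs in $\bar a_j$. As $\bar a_j$ is guarded, it uses only $y$ and $\bar z$. For the same reason $y$ does not occur in $\bar b_j$, since otherwise the conjunct would belong to $\theta_0$. We write $\bar a_j[v,\bar w]$ for the value of $\bar a_j$ when $y=v$ and $\bar z=\bar w$.

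For a value $\bar w$ of $\bar z$, define its group of *candidates* by
$$K(\bar w)=\{v:\theta_0(v,\bar w)\text{ holds}\}.$$
Because of the labels, each vertex $v$ belongs to $K(\bar w)$ for only a small number of tuples $\bar w$, and we can list these tuples using $W$ and the functions $f_i$. Thus all nonempty groups can be computed within the allowed time.

Compute the maximum number $k$ of values of the first group that occur with one value of the second group, over all the links $L_1,\ldots,L_p$. This number is small. Let $K'(\bar w)$ consist of any $pk+1$ elements of $K(\bar w)$, or of all its elements if there are fewer.

**Claim 4.** *Fix values of all variables other than $y$, and let $\bar w$ be the value of $\bar z$. If some $v\in K(\bar w)$ satisfies $\bigwedge_j\neg L_j(\bar a_j;\bar b_j)$, then so does some $v\in K'(\bar w)$.*

*Proof.* The value of each $\bar b_j$ is fixed, and distinct values of $y$ give distinct values of $\bar a_j$. So each of the $p$ conjuncts excludes at most $k$ candidates. If $K'(\bar w)\ne K(\bar w)$, then $K'(\bar w)$ has $pk+1$ elements, and one of them is not excluded. $\lrcorner$

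The deleted candidates are therefore irrelevant, and we can afford to tabulate the interactions of the remaining ones. For $j\le p$ and $I\subseteq\{1,\ldots,p\}$, add the relations
$$M_j(\bar w;\bar c)\iff\exists v\in K'(\bar w)\ \ L_j(\bar a_j[v,\bar w];\bar c),$$
$$U_I\big(\bar w,(\bar c_j)_{j\in I}\big)\iff\bigwedge_{j\in I}M_j(\bar w;\bar c_j)\ \wedge\ \exists v\in K'(\bar w)\bigwedge_{j\in I}\neg L_j(\bar a_j[v,\bar w];\bar c_j).$$

Each $M_j$ is a link. Indeed, a value $\bar w$ determines a small number of candidates $v\in K'(\bar w)$, and hence a small number of tuples $\bar c$. Conversely, $\bar c$ determines a small number of possible vertices $v$, each of which is a candidate for a small number of tuples $\bar w$. It also follows that $U_I$ has a small number of tuples for each $\bar w$, so all these relations can be computed within the allowed time.

**Claim 5.** *The formula $\exists y\,\big(\theta_0\wedge\bigwedge_j\neg L_j(\bar a_j;\bar b_j)\big)$ is equivalent to*
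$$\bigvee_{I\subseteq\{1,\ldots,p\}}\Big(U_I\big(\bar z,(\bar b_j)_{j\in I}\big)\wedge\bigwedge_{j\notin I}\neg M_j(\bar z;\bar b_j)\Big).$$

*Proof.* If the first formula holds, then by Claim 4 it has a witness among the retained candidates. The disjunct for $I=\{j:M_j(\bar z;\bar b_j)\text{ holds}\}$ is then true.

Conversely, suppose that the disjunct for $I$ is true, and take a retained candidate $v$ witnessing $U_I$. It satisfies $\theta_0$ and the negated links with $j\in I$. For $j\notin I$, the conjunct $\neg M_j$ says that no retained candidate satisfies $L_j$. In particular, $v$ does not. $\lrcorner$

**Claim 6.** *After adding the relations $M_j$ and $U_I$, the Gaifman graph is still tame.*

*Proof.* Form $J_1$ from $J$ by placing a clique on the entries of each $\bar w$ with $K(\bar w)\ne\emptyset$. A candidate $v\in K(\bar w)$ is equal or adjacent in $J$ to every entry of $\bar w$, so the new edges can be routed through $v$. Each vertex is a candidate for a small number of tuples, so the congestion is small and $J_1$ is tame.

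For $\bar w$ with $K(\bar w)\neq\emptyset$, let its *anchor* be its last entry in a degeneracy order of $J_1$. If $\bar w$ is the empty tuple, let its anchor be $\bot$. Every entry of $\bar w$ is the anchor or an earlier neighbor of the anchor. So each vertex is the anchor of a small number of tuples.

Let $\Omega(\bar w)$ consist of the entries of $\bar w$ and the entries of all tuples $\bar c$ such that $M_j(\bar w;\bar c)$ holds for some $j$. This set is small, and every tuple of a new relation has all its entries in one such set.

An entry of $\bar w$ is equal or adjacent to the anchor in $J_1^+$. An entry of such a tuple $\bar c$ occurs in a tuple of $L_j$ together with some $v\in K'(\bar w)$. It is therefore equal or adjacent to $v$, which in turn is equal or adjacent to the anchor.

Consequently, any two vertices of $\Omega(\bar w)$ are joined in $J_1^+$ by a walk of length at most $4$, each of whose internal vertices is the anchor or belongs to $K'(\bar w)$. A vertex plays either role for only a small number of tuples $\bar w$, and each $\bar w$ contributes a small number of walks. Together with the edges of $J$, these walks give a routing of the new Gaifman graph in $J_1^+$ with small congestion. $\lrcorner$

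By Claim 5, our clause is equivalent to the disjunction, over all $I$, of the formulas
$$\exists(\bar y\setminus y)\ \Big(\theta_1\wedge U_I\big(\bar z,(\bar b_j)_{j\in I}\big)\wedge\bigwedge_{j\notin I}\neg M_j(\bar z;\bar b_j)\Big).$$
We check that these are clauses. The tuple $\bar z$ is guarded by the atom $U_I$. Two variables other than $y$ that were adjacent in $\theta$ remain adjacent: their common atom either belongs to $\theta_1$, or contains $y$, in which case both variables occur in $\bar z$. So the tuples $\bar b_j$, and the groups of the negated links in $\theta_1$, remain guarded.

Each new clause has one quantified variable fewer, and by Claim 6 the induction hypothesis applies. $\square$

*Proof of Theorem 3.* Write $\varphi$ using only existential quantifiers and Boolean connectives. Repeatedly take a subformula $\exists y\,\chi$ with $\chi$ quantifier-free. Turn it into a disjunction of clauses by Lemma 9, and replace each clause by a quantifier-free formula using Lemma 10.

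All case distinctions in these lemmas are syntactic, and their number depends only on the formula at hand and on the values $s=t^*(0)$. Hence the sequence of steps and the final formula $\psi$ depend only on $\varphi$ and $t$, as required for the choice of $\rho$. There is a constant number of steps, and each takes time $\lambda^{O(1)}n\log n$. $\square$

*Proof of Theorem 1.* Let $t$ be the function that Theorem 2 provides for $\mathscr C$. Let $\rho$ and $e$ be the constants that Theorem 3 provides for $t$ and $\varphi$, with $S$ regarded as an ordinary relation symbol. This order of choices is legitimate because $t$ does not depend on $\rho$. Put $\delta=\varepsilon/(2e)$.

Given $\mathbb A$, compute its Gaifman graph $G$. By Lemma 5 and the bound on the number of tuples in Section 2, this takes time $O(n^{1+\varepsilon})$. Use Theorem 2 to compute a successor relation $S$ such that $G+S$, which is the Gaifman graph of $(\mathbb A,S)$, is $(t,\rho,O(n^\delta))$-tame.

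Now apply Theorem 3. It takes time $O(n^{1+\delta e}\log n)=O(n^{1+\varepsilon})$. As $\varphi$ is a sentence, $\psi$ is a Boolean combination of relations of arity $0$, and we read off its value. By successor-invariance, this is the value of $\varphi$ in $\mathbb A$. $\square$

## 5. Hardness for small weak coloring numbers

Finally, we show that (T1) alone, which is what the method of [16] provides, does not suffice for model checking.

**Theorem 4** (restated). *First-order model checking is AW[$*$]-hard on a class of colored graphs in which every $n$-vertex member $G$ satisfies $\mathrm{wcol}_r(G)\le2\lceil\log_2 n\rceil+1$ for all $r$.*

*Proof.* We reduce from first-order model checking on all graphs, which is AW[$*$]-hard [1]. Let $J$ be a graph on $\{0,\ldots,N-1\}$ with $N\ge2$, and put $b=\lceil\log_2N\rceil$. Construct a graph $G$ with four kinds of vertices, each marked by its own color.

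- There are *left hubs* $h_1,\ldots,h_b$ and *right hubs* $h'_1,\ldots,h'_b$, with the edges $h_ih'_i$.
- Each vertex $v$ of $J$ is a vertex of $G$. It is adjacent to $h_i$ exactly when the $i$th bit of $v$ is $1$.
- For each ordered pair $(u,v)$ with $uv\in E(J)$ there is an *edge vertex*. It is adjacent to the left hubs given by the bits of $u$ and to the right hubs given by the bits of $v$.

Vertices $u,v$ are adjacent in $J$ if and only if there is an edge vertex $z$ such that, for every left hub $h$ and the right hub $h'$ adjacent to it,
$$\big(E(z,h)\leftrightarrow E(u,h)\big)\wedge\big(E(z,h')\leftrightarrow E(v,h)\big).$$
This is a fixed first-order condition. So any sentence about $J$ translates into an equivalent sentence about $G$ whose length is larger by at most a constant factor.

Order $V(G)$ with the hubs first. The other vertices form an independent set, so every path with at least one edge contains a hub. Hence $\mathrm{WReach}_r(v)$ contains only hubs and $v$ itself, and $\mathrm{wcol}_r(G)\le2b+1\le2\lceil\log_2n\rceil+1$ for every $r$. $\square$

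The order-free power of successor-invariant sentences on narrower classes is a separate question; on classes of bounded degree they are no more expressive than plain first-order sentences [12]. Theorem 1 does not rely on any such collapse.
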